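# Free $C^*$-algebras on operator spaces: residual freeness and a noncommutative Keller theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_d$ be the free $C^*$-algebra on $d$ contractions. For every operator space $X$ and every $1\le d\le\dim X$, the free $C^*$-algebra $C^*\langle X\rangle$ is normed by its surjections onto $F_d$. This strengthens Pestov's theorem that $C^*\langle X\rangle$ is residually finite-dimensional. For separable $X$, the algebra $C^*\langle X\rangle$ is isomorphic to $F_{\dim X}$ if and only if $X$ has the lifting property. The proofs use flows of noncommutative vector fields, slowed down by quasicentral approximate units.

## 1. Introduction

A $C^*$-algebra is residually finite-dimensional (RFD) when its finite-dimensional representations separate its points. Goodearl and Menal [7] proved this for the algebra $F_d$ freely generated by $d$ contractions. Pestov [14] extended their result to the free $C^*$-algebra $C^*\langle X\rangle$ on any operator space $X$. He also asked when two such algebras are isomorphic, and whether every separable infinite-dimensional normed space yields $F_\infty$ [14, Problem 7.1].

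Later work has concerned approximation and lifting. Kirchberg and Wassermann [10] treated operator systems. The analogous RFD statement for operator algebras was studied by Clouâtre and Ramsey [5] and shown to fail in general by Hartz [8]. Courtney and Sherman [6] studied $F_1$ in detail. Ozawa [13] and Pisier [15] characterized the lifting properties of $C^*\langle X\rangle$. Loring and Shulman [12] proved that algebras defined by softened homogeneous relations are projective, which implies RFD [11]. They left open whether their examples were new up to isomorphism.

The aim of this paper is to identify these algebras. There are two main results.

*For every operator space $X$ and $1\le d\le\dim X$, the algebra $C^*\langle X\rangle$ is fully residually $F_d$: surjections onto $F_d$ can be chosen almost isometric on any given finite set* (Theorem 4.2). No larger $d$ is possible. Since $F_d$ is RFD, this strengthens Pestov's theorem for all $X\neq0$.

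*For separable $X\ne0$, one has $C^*\langle X\rangle\cong F_{\dim X}$ if and only if $X$ has the lifting property* (Theorem 5.4). This is a noncommutative form of Keller's theorem [9] that infinite-dimensional compact convex subsets of $\ell_2$ are Hilbert cubes. It settles Pestov's problem whenever one of the two spaces is separable and has the lifting property. To my knowledge even the case $F_1\cong C[-1,1]*C[-1,1]$ is new.

Several ideas are borrowed. Adjusting norms with quasicentral approximate units goes back to Akemann–Pedersen [1] and Arveson [3], and is the main tool of [12]. The limiting arguments are versions of Elliott's intertwining [17]. The plan of Section 5, first to stabilize and then to absorb the stabilizing factor, comes from the topology of the Hilbert cube [18].

All $C^*$-algebras and morphisms are unital, and $*$ is the unital full free product. Dimensions take values in $\{0,1,2,\dots,\infty\}$, and $F_\infty$ has countably many generators.

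## 2. Preliminaries

The algebra $C^*\langle X\rangle$ is generated by $X$, and every complete contraction $u\colon X\to B$ extends to a morphism $\hat u$ on it. For fixed $a$, the element $\hat u(a)$ depends continuously on $u$ for pointwise norm convergence. The character space of $C^*\langle X\rangle$ is the weak$^*$ unit ball of $X^*$.

We say that $X$ has the *lifting property* if every complete contraction from $X$ into a quotient $C^*$-algebra $B/J$ lifts to a complete contraction into $B$. By universality, this says exactly that $C^*\langle X\rangle$ is projective. The algebras $F_d$ are projective because contractions lift. We write $I_d$ for the free product of $d$ copies of $C[-1,1]$, the universal algebra of $d$ self-adjoint contractions.

**Theorem 2.1** (Pestov [14]). *For every operator space $X$, the algebra $C^*\langle X\rangle$ is RFD.*

**Theorem 2.2** (Choi and Effros [4]). *A completely positive contraction from a separable nuclear $C^*$-algebra into a quotient $B/J$ lifts to a completely positive contraction into $B$.*

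Every closed ideal of a $C^*$-algebra $B$ has a *quasicentral* approximate unit $0\le e_\alpha\le1$, meaning that $\|[e_\alpha,b]\|\to0$ for all $b\in B$ [1, 3].

The next lemma is a variant of [17, Proposition 2.3.5].

**Lemma 2.3.** *Let $C\subset B$ be separable $C^*$-algebras. Suppose that for all finite sets $P\subset C$, $Q\subset B$ and all $\epsilon>0$ there is an automorphism $\alpha$ of $B$ with $\|\alpha(a)-a\|<\epsilon$ on $P$ and $\operatorname{dist}(\alpha(b),C)<\epsilon$ on $Q$. Then $C\cong B$.*

*Proof.* Let $(b_j)$ be dense in $B$. Put $\gamma_0=\mathrm{id}$ and $P_0=\emptyset$. Apply the hypothesis to $P_{n-1}$, $\{\gamma_{n-1}^{-1}(b_j):j\le n\}$ and $2^{-n}$, and put $\gamma_n=\gamma_{n-1}\alpha^{-1}$. Choose a finite $P_n$ with $P_{n-1}\subset P_n\subset C$ and $\operatorname{dist}(b_j,\gamma_n(P_n))<2^{-n}$ for $j\le n$. We can arrange that $\bigcup P_n$ is dense in $C$. Then $\gamma_n|_C$ converges pointwise to an isometric morphism with dense range. ∎

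We also need a smooth calculus. Fix a $C^*$-algebra $A$ of coefficients and a finite $d\ge1$. A *point* consists of a morphism $A\to B$ and a tuple $x\in B_{sa}^d$. We denote it by $x$ and put $\|x\|=\max\|x_j\|$. Noncommutative polynomials in $x_1,\dots,x_d$ with coefficients in $A$ can be evaluated at points.

Let $\mathcal S$ consist of the functions $x\mapsto f(x)\in B$ that are limits of polynomials, uniformly on each ball $\|x\|\le R$, together with their Fréchet derivatives in $x$ of all orders. This is a Fréchet $*$-algebra, closed under substitution by the chain rule. If $f=f^*\in\mathcal S$ and $\chi\in C^\infty(\mathbb R)$, then $\chi(f)\in\mathcal S$. Indeed, on a given ball we may take $\chi$ compactly supported and use Fourier inversion, since each seminorm of $e^{i\xi f}$ grows polynomially in $\xi$.

A *field* is a tuple $U\in\mathcal S_{sa}^d$ that is bounded over all points. Applying a cutoff $\chi$ to its components, one sees that any tuple in $\mathcal S_{sa}^d$ agrees on a given ball with a field. Put $Uf=Df[U]$.

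The equation $\dot x=U(x)$ has a flow $\theta_t$, $t\in\mathbb R$. Its Picard iterates converge in every seminorm, locally uniformly in $t$. Thus $t\mapsto\theta_t$ is a continuous path in $\mathcal S^d$, and
$$\tfrac{d}{dt}(f\circ\theta_t)=(Uf)\circ\theta_t=U(f\circ\theta_t).$$

## 3. Noncommutative domains

A *domain over $A$* is a nonempty bounded class of points $\Omega=\{G\le0\}$, given together with $G=G^*\in M_k\otimes\mathcal S$. The completion of $\mathcal S$ in the seminorm $\|f\|_\Omega=\sup_{x\in\Omega}\|f(x)\|$ is denoted by $C^*(\Omega)$. Its morphisms into $C^*$-algebras correspond to the points of $\Omega$.

We also allow $G$ in the algebraic tensor product $B(\ell_2)\otimes\mathcal S$, *provided that $A=\mathbb C$ and $C^*(\Omega)$ is projective*. Tensor products of $C^*$-algebras are minimal.

Suppose that $\Omega'\subset\Omega$ are domains, that $\mathcal M$ is the algebra $M_k$ or $B(\ell_2)$ used for $\Omega'$, and that $J$ is the kernel of $C^*(\Omega)\to C^*(\Omega')$. Then
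$$\ker\big(\mathcal M\otimes C^*(\Omega)\to\mathcal M\otimes C^*(\Omega')\big)=\mathcal M\otimes J.\tag{3.1}$$
For $\mathcal M=B(\ell_2)$ this holds because the quotient map splits.

A field $U$ is *inward* on $\Omega$ if $UG+\lambda G\le-c$ on $\Omega$ for some $\lambda,c>0$. One may always increase $\lambda$. If $\Omega$ is given by finitely many inequalities $\|g_i\|\le b_i$, we take for $G$ the direct sum of the matrices $\begin{pmatrix}-b_i&g_i\\ g_i^*&-b_i\end{pmatrix}$. Then $U$ is inward as soon as there are $\lambda_i>0$ with
$$\|Ug_i+\lambda_i g_i\|_\Omega<\lambda_i b_i\quad\text{for all }i.\tag{3.2}$$

**Lemma 3.1.** *Let $w(s)$, $0\le s\le T$, be a $C^1$ path of self-adjoint elements with $w(0)\le0$, and let $\lambda,c>0$. If $w'(s)+\lambda w(s)\le-c$ whenever $w(s)\le0$, then $w(s)\le-\frac c\lambda(1-e^{-\lambda s})$ for all $s$.*

*Proof.* If $w(s_0)\le0$, then $e^{\lambda s}w(s)$ decreases just to the right of $s_0$. Hence $w\le0$ throughout, and we integrate the inequality. ∎

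In particular, the forward flow of an inward field preserves $\Omega$. Call $(\Omega,\Omega',U)$ *admissible* if $\Omega'\subset\Omega$ are domains, $U$ is inward on both, and $\theta_\tau(\Omega)\subset\Omega'$ for some $\tau\in(0,1)$.

The key step is that $U$ can be made arbitrarily slow on $\Omega'$ without losing admissibility.

**Lemma 3.2.** *Let $(\Omega,\Omega',U)$ be admissible, $P\subset\mathcal S$ finite, and $\epsilon>0$. There is a field $V$ such that $(\Omega,\Omega',V)$ is admissible and*
$$\|Vp\|_\Omega<\|Up\|_\Omega+\epsilon,\qquad\|Vp\|_{\Omega'}<\epsilon\qquad(p\in P).$$

*Proof.* Let $G,G'$ define $\Omega,\Omega'$, with common inwardness constants $\lambda,c$. Put $H_t=G'\circ\theta_t$ for $0\le t\le1$. Then $H_\tau\le0$ on $\Omega$, and $UH_t+\lambda H_t\le-c$ wherever $H_t\le0$.

Choose $\delta\in(0,1)$ with $\delta\|Up\|_{\Omega'}<\epsilon$ on $P$. Choose $v\in(\tau,1)$ and $\sigma>0$ with $\tau/v+\sigma<1$, and then $t_0\in(0,\tau)$ with
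$$\|H_{t_0}-H_0\|_\Omega\le\frac{\delta c}{2\lambda}(1-e^{-\lambda\sigma}).\tag{3.3}$$
By Lemma 3.1 there is $\kappa>0$ with $H_t\le-\kappa$ on $\Omega'$ for $t\ge t_0$. Put $M=\sup_t\|UH_t\|_\Omega$.

Let $(e_\alpha)$ be a quasicentral approximate unit of $J=\ker(C^*(\Omega)\to C^*(\Omega'))$, and put $h=\delta+(1-\delta)e_\alpha$. Enlarging the index set, choose fields $V=V_\alpha$ with $\|V_j-h^{1/2}U_jh^{1/2}\|_\Omega\to0$. Below, $o(1)$ refers to this net and is uniform over $\Omega$ and over $t$. For $f\in\mathcal S$,
$$Vf=h^{1/2}(Uf)h^{1/2}+o(1),\qquad f=h^{1/2}fh^{1/2}+(1-h)^{1/2}f(1-h)^{1/2}+o(1).\tag{3.4}$$
The first formula holds for polynomials by commuting $h^{1/2}$ through each word, and in general by $C^1$ approximation. Both are uniform on compact subsets of $\mathcal S$, so they apply to the families $H_t$ and $UH_t$. Since $h=\delta$ on $\Omega'$, the two estimates on $P$ hold for large $\alpha$.

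Let $H$ be $G$ or some $H_t$, and consider a point of $\Omega$ where $H\le0$. By (3.4), at this point
$$-h^{1/2}Hh^{1/2}\le-H+o(1),\qquad-(1-h)^{1/2}H(1-h)^{1/2}\le-H+o(1).\tag{3.5}$$
Therefore $VH\le-ch-\lambda H+o(1)$, and for large $\alpha$
$$VH+\lambda H\le-\delta c/2\quad\text{at the points of $\Omega$ where }H\le0.\tag{3.6}$$
In particular $V$ is inward on $\Omega$ and on $\Omega'$.

It remains to bound the travel time. For $t\ge t_0$, (3.1) shows that $(H_t+\kappa)_+\in\mathcal M\otimes J$, and these elements form a compact set. Since $1-h=(1-\delta)(1-e_\alpha)$, we get
$$(1-h)^{1/2}(H_t+\kappa)(1-h)^{1/2}\le o(1).$$
By (3.5), it follows that $\kappa(1-h)\le-H_t+o(1)$ where $H_t\le0$. Also, $VH_t\le UH_t+M(1-h)+o(1)$ by (3.4). So for large $\alpha$ and all $t\ge t_0$, at the points of $\Omega$ where $H_t\le0$,
$$(V-vU)H_t+\Big((1-v)\lambda+\frac M\kappa\Big)H_t\le-\frac{(1-v)c}2.\tag{3.7}$$

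Fix such an $\alpha$, and let $y(s)$ be a trajectory of $V$ starting in $\Omega$. It stays in $\Omega$. Put $s_0=(\tau-t_0)/v$. By (3.7), Lemma 3.1 applies to $w(s)=H_{\tau-vs}(y(s))$ on $[0,s_0]$, and gives $H_{t_0}(y(s_0))\le0$. By (3.6) and Lemma 3.1 again,
$$H_{t_0}(y(s_0+\sigma))\le-\frac{\delta c}{2\lambda}(1-e^{-\lambda\sigma}).$$
Now (3.3) gives $y(s_0+\sigma)\in\Omega'$, and $s_0+\sigma<1$. ∎

**Theorem 3.3.** *Let $(\Omega,\Omega',U)$ be admissible over $A$. Let $P\subset\mathcal S$ be finite, with $\|Up\|_\Omega<\epsilon$ for $p\in P$. Then there is an isomorphism $\Phi\colon C^*(\Omega')\to C^*(\Omega)$ over $A$ such that $\|\Phi(p)-p\|<\epsilon$ for $p\in P$.*

*Proof.* Put $\gamma_n=2^{-n}\gamma$ with $\gamma>0$ small. Start with $\Omega_0=\Omega$, $\Omega_1=\Omega'$, $U_0=U$ and $\chi_0=\chi_1=\mathrm{id}$. Each $\chi_n$ will be a composition of flow maps, so that $\chi_n^{\pm1}\in\mathcal S^d$. Let $P_n$ consist of $P$ and the coordinates of $\chi_m^{-1}$ for $m\le n$.

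Suppose that $(\Omega_n,\Omega_{n+1},U_n)$ is admissible and $\chi_0,\dots,\chi_{n+1}$ are defined. Lemma 3.2, applied with $P_{n+1}$ and $\gamma_n$, gives a field $U_{n+1}$. Let $\psi_n$ be its flow map at a time $\tau<1$ for which $\psi_n(\Omega_n)\subset\Omega_{n+1}$. Put
$$\Omega_{n+2}=\psi_n(\Omega_n),\qquad\chi_{n+2}=\psi_n\circ\chi_n.$$
If $G_n$ defines $\Omega_n$, then $G_n\circ\psi_n^{-1}$ defines $\Omega_{n+2}$. Composition with $\psi_n$ identifies $C^*(\Omega_{n+2})$ with $C^*(\Omega_n)$, so $\Omega_{n+2}$ is a domain. The field $U_{n+1}$ is invariant under its own flow, so it is inward on $\Omega_{n+2}$. Finally, $\psi_n(\Omega_{n+1})\subset\Omega_{n+2}$. Thus $(\Omega_{n+1},\Omega_{n+2},U_{n+1})$ is admissible, and the induction continues.

Let $i\in\{0,1\}$ and $n\equiv i \pmod 2$. Then $\chi_n(\Omega_i)=\Omega_n$. For $p\in P_n$,
$$\|p\circ\chi_{n+2}-p\circ\chi_n\|_{\Omega_i}\le\|U_{n+1}p\|_{\Omega_n}\le\begin{cases}\|Up\|_\Omega+\gamma_0,&n=0,\\ \gamma_{n-1}+\gamma_n,&n\ge1.\end{cases}\tag{3.8}$$
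The coordinates $x_j$ lie in $P_0$. Hence $\Phi_i(f)=\lim_k f\circ\chi_{2k+i}$ exists in $C^*(\Omega_i)$ for every $f\in\mathcal S$.

The domains $\Omega_n$ decrease, so $\|\Phi_i(f)\|=\lim_n\|f\|_{\Omega_n}$ for both values of $i$. Thus $\Phi_0$ and $\Phi_1$ extend to isometric morphisms on one and the same completion of $\mathcal S$.

They are surjective. Indeed, let $p$ be the $j$th coordinate of $\chi_m^{-1}$, where $m\equiv i \pmod 2$ and $m\ge1$. Then $p\circ\chi_m=x_j$, and (3.8) gives $\|\Phi_i(p)-x_j\|\le\sum_{n\ge m}(\gamma_{n-1}+\gamma_n)$, which tends to zero with $m$.

Put $\Phi=\Phi_0\Phi_1^{-1}$. For $p\in P$, (3.8) gives
$$\|\Phi(p)-p\|\le\|p-\Phi_1(p)\|+\|\Phi_0(p)-p\|\le\|Up\|_\Omega+4\gamma.$$
This is less than $\epsilon$ for small $\gamma$. ∎

**Corollary 3.4.** *Let $\Omega$ be a domain over $A$ in $d$ variables, given by finitely many inequalities $\|g_i\|\le b_i$ with $b_i>0$. Assume one of the following:*

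(a) *the $g_i$ are affine in $x$, and some $s\in A_{sa}^d$ satisfies all the inequalities strictly;*

(b) *the $g_i$ are homogeneous polynomials of positive degree.*

*Then $C^*(\Omega)\cong A*I_d$ over $A$.*

*Proof.* In case (b) put $s=0$. Let $U=s-x$ on a ball containing $\Omega$. In case (a), $Ug_i+g_i=g_i(s)$. In case (b), $Ug_i+(\deg g_i)g_i=0$. So $U$ is inward by (3.2).

For small $\rho>0$ the cube $\Omega'=\{\|x_j-s_j\|\le\rho,\ j\le d\}$ lies in $\Omega$, and $U$ is inward on it too. On $\Omega$ the flow is $s+e^{-t}(x-s)$, so a large multiple of $U$ gives an admissible triple. Finally, $C^*(\Omega')\cong A*I_d$. ∎

For example, the unital versions of the soft square and the soft discs of [12] are all isomorphic to $I_2$.

**Corollary 3.5.** *If $X$ has finite dimension $n\ge1$ and has the lifting property, then $C^*\langle X\rangle\cong I_{2n}$. In particular $F_n\cong I_{2n}$ and $F_\infty\cong I_\infty$.*

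*Proof.* Let $e_j$ be a basis of $X$, and let $b_j\in X^*\subset B(\ell_2)$ be the dual basis, the embedding being completely isometric. For a linear map $u$ on $X$ one has $\|u\|_{cb}=\|\sum b_j\otimes u(e_j)\|$. So $C^*\langle X\rangle=C^*(\Omega)$ for
$$\Omega=\Big\{\Big\|\sum_j b_j\otimes(x_{2j-1}+ix_{2j})\Big\|\le1\Big\}.$$
Projectivity makes $\Omega$ a domain, and Corollary 3.4 applies. ∎

## 4. Residual freeness

Let $X$ be separable. Choose linearly independent unit vectors $e_1,e_2,\dots$ with dense span, and put $X_m=\operatorname{span}(e_1,\dots,e_m)$. If $\dim X=n<\infty$, put $X_m=X$ for $m\ge n$. We identify a linear map $u$ with its self-adjoint coordinates $x_{2j-1}=\operatorname{Re}u(e_j)$ and $x_{2j}=\operatorname{Im}u(e_j)$.

Choose increasing finite sets $\mathcal T_m$ of square matrices over $X_m$ of norm at most one. We require that $\mathcal T_m$ contain the basis of $X_m$, and that $\bigcup\mathcal T_m$ contain a dense subset of the unit ball of every $M_k(X_l)$. Let $D_m$ be the domain over $\mathbb C$ of linear maps $u$ on $X_m$ satisfying
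$$\|u_{(k)}(a)\|\le1\qquad(a\in\mathcal T_m\cap M_k(X_m),\ k\ge1).$$
A linear map on $\bigcup X_m$ is completely contractive exactly when its restrictions lie in all the $D_m$.

**Lemma 4.1.** *Let $\dim X=n$ with $1\le n<\infty$, and let $u\colon X\to M_k$ satisfy $\|u\|_{cb}<1$. Then $\hat u$ factors through a surjective morphism $C^*\langle X\rangle\to I_{2n}$.*

*Proof.* Let $S_{2k}$ be the standard polynomial, which vanishes on $M_k$ by the Amitsur–Levitzki theorem. Enumerate as $p_1,p_2,\dots$ the nonzero polynomials $S_{2k}(w_1,\dots,w_{2k})$, where the $w_i$ are monomials in the coordinates. They are homogeneous of positive degree. For $m\ge n$ put
$$\Omega_m=D_m\cap\{\|p_i\|\le1/m,\ i\le m\}.$$
By Corollary 3.4, $C^*(\Omega_m)\cong I_{2n}$.

Let $C$ be the inductive limit of the surjections $C^*(\Omega_m)\to C^*(\Omega_{m+1})$. By multilinearity and density, $C$ satisfies the identity $S_{2k}=0$. So it is subhomogeneous, and hence nuclear.

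The canonical map $X\to C$ is completely contractive. By Theorem 2.2 it lifts to a complete contraction $v\colon X\to C^*(\Omega_n)$. Let $\iota_m\colon X\to C^*(\Omega_m)$ be the canonical map. The difference between $\iota_m$ and the image of $v$ tends to zero pointwise, hence in cb-norm, because $X$ is finite-dimensional. Therefore $\limsup\|\iota_m\|_{cb}\le1$.

Choose $\vartheta$ with $\|u\|_{cb}<\vartheta<1$, and then $m$ with $\vartheta\|\iota_m\|_{cb}\le1$. The map $\vartheta\iota_m$ extends to a surjection $C^*\langle X\rangle\to C^*(\Omega_m)$. Since $u/\vartheta$ is a point of $\Omega_m$, the morphism $\hat u$ factors through it. ∎

**Theorem 4.2.** *For an arbitrary operator space $X$ and $1\le d\le\infty$, the following are equivalent:*

(i) *$d\le\dim X$;*

(ii) *$F_d$ is a quotient of $C^*\langle X\rangle$;*

(iii) *for every finite $P\subset C^*\langle X\rangle$ and $\epsilon>0$ there is a surjective morphism $\varphi\colon C^*\langle X\rangle\to F_d$ with $\|\varphi(a)\|>\|a\|-\epsilon$ for all $a\in P$.*

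*Proof.* Clearly (iii) implies (ii). A surjection as in (ii) embeds the product of $d$ closed discs in the unit ball of $X^*$. So (ii) implies (i), by invariance of domain.

Assume (i). By Theorem 2.1 and a finite direct sum, there is a complete contraction $u\colon X\to M_k$ with
$$\|\hat u(a)\|>\|a\|-\epsilon\qquad(a\in P).\tag{4.1}$$
This condition is open, so we may assume $\|u\|_{cb}<1$. Choose a closed subspace $Z\subset\ker u$ of finite codimension $n\ge1$, with $n\ge d$ if $d$ is finite. Lemma 4.1, applied to $X/Z$, gives a surjection $\psi\colon C^*\langle X\rangle\to I_{2n}$ that kills $Z$, and a morphism $\rho\colon I_{2n}\to M_k$ with $\rho\psi=\hat u$.

Suppose that $d$ is finite. Generic pairs of self-adjoint matrices generate $M_k$. After a perturbation of $\rho$ that preserves (4.1), we may therefore assume that $\rho$ maps the subalgebra $I_{2d}\subset I_{2n}$ onto $M_k$. Lift $\rho(x_j)$, for $j>2d$, to self-adjoint contractions in $I_{2d}$. These lifts define a retraction $I_{2n}\to I_{2d}\cong F_d$ through which $\rho$ factors. Its composition with $\psi$ is the required $\varphi$.

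Suppose that $d=\infty$. Then $Z$ is infinite-dimensional, so there are $v_i\in Z$ and $f_i\in X^*$ with $f_i(v_j)=\delta_{ij}$. Let $z_i$ be the generators of $F_\infty$. Take $\vartheta<1$ close to $1$ and $c_i>0$ with $\sum c_i\|f_i\|\le1-\vartheta$. The complete contraction
$$\vartheta\,\psi|_X+\sum_i c_if_i(\cdot)\,z_i\colon X\to I_{2n}*F_\infty\cong F_\infty$$
extends to a morphism $\varphi$. Its range contains $c_iz_i=\varphi(v_i)$ for all $i$, and hence also $\psi(X)$. So $\varphi$ is surjective. The morphism that equals $\rho$ on $I_{2n}$ and kills every $z_i$ carries $\varphi|_X$ to $\vartheta u$. Now (4.1) gives (iii). ∎

## 5. Operator spaces with the lifting property

In the next three lemmas, $X$ is separable, infinite-dimensional and has the lifting property. Write $A_X=C^*\langle X\rangle$, keep the notation of Section 4, and put $\|y\|_n=\max_{j\le n}\|y_j\|$.

The same symbol denotes a function of the coordinates in each algebra where it makes sense. An isomorphism $\Phi$ *moves $f$ by less than $\epsilon$* if $\|\Phi(f)-f\|<\epsilon$. The same is then true of $\Phi^{-1}$.

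**Lemma 5.1.** *Given $n$ and $\epsilon>0$, for all large $m$ there is a complete contraction $r\colon X\to C^*(D_m)$ with $\|r-x\|_n<\epsilon$.*

*Proof.* Map $F_\infty$ onto $A_X$ by $z_j\mapsto e_j$. Let $E_m$ be the quotient of $F_\infty$ obtained by imposing the relations of $D_m$ on $z_1,\dots,z_m$. Then $A_X=\varinjlim E_m$.

Lift the inclusion of $X$ to a complete contraction $\sigma\colon X\to F_\infty$. For each $j$, the norm of $\sigma(e_j)-z_j$ in $E_m$ tends to zero. Compose $\sigma$ with the morphism $F_\infty\to E_m\to C^*(D_m)$ that kills $z_j$ for $j>m$. ∎

**Lemma 5.2.** *Given $n$ and $\epsilon>0$, for all large $m$ there is an isomorphism $A_X*I_\infty\to C^*(D_m)*I_\infty$ that moves $x_1,\dots,x_n$ by less than $\epsilon$.*

*Proof.* We construct one algebra with two filtrations. Assume $\epsilon\le1$, and put
$$\epsilon_k=2^{-k}\epsilon,\qquad\delta_1=\epsilon_1,\qquad\delta_{k+1}=\epsilon_{k+1}\delta_k/10.$$
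By Lemma 5.1 and rescaling, choose $m=m_1<m_2<\cdots$ with $2m_k\ge n+k$, and maps $r_k\colon X\to C^*(D_{m_k})$ such that
$$\|r_k\|_{cb}<1,\qquad\|r_k-x\|_{n+k}\le\delta_k/2.$$
Any sufficiently large $m$ can serve as $m_1$.

Let $B_k$ be the universal algebra generated by points $y^i\in D_{m_i}$, $i\le k$, subject to
$$\|y^i-y^l\|_{n+i}\le\epsilon_i-\delta_l\qquad(i<l\le k).\tag{5.1}$$
Let $B'_k$ be the universal algebra generated by such points and by a complete contraction $x$ on $X$, subject also to
$$\|y^i-x\|_{n+i}\le\epsilon_i\qquad(i\le k).\tag{5.2}$$
Thus $B_1=C^*(D_m)$ and $B_0'=A_X$.

Both $B_{k+1}$ over $B_k$ and $B'_{k+1}$ over $B'_k$ are algebras of domains given by affine inequalities in $y^{k+1}$. We check that these inequalities have strict solutions.

For $B_{k+1}$, take $z=r_k(y^k)$. We have $\|z\|_{cb}<1$ and, for all $i\le k$,
$$\|y^i-z\|_{n+i}\le\epsilon_i-\delta_k/2<\epsilon_i-\delta_{k+1}.$$
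For $B'_{k+1}$ with $k\ge1$, take $z'=(1-\mu)x+\mu z$, where $\mu=\epsilon_{k+1}/4$. Then $\|z'\|_{cb}<1$, each coordinate of $z'-x$ has norm at most $2\mu<\epsilon_{k+1}$, and
$$\|y^i-z'\|_{n+i}\le\epsilon_i-\mu\delta_k/2<\epsilon_i-\delta_{k+1}.$$
For $B_1'$, take $(1-\epsilon_1/2)x$.

By Corollary 3.4(a), each step in either filtration adds a free factor $I_{2m_{k+1}}$. Hence
$$\varinjlim B_k\cong C^*(D_m)*I_\infty,\qquad\varinjlim B'_k\cong A_X*I_\infty,$$
over $C^*(D_m)$ and over $A_X$, respectively.

These two limits coincide. Indeed, (5.1) makes $y^l$ converge coordinatewise to a complete contraction $x$ satisfying (5.2). Conversely, (5.2) forces $x=\lim y^l$. Since $\|y^1-x\|_n\le\epsilon/2$, the lemma follows. ∎

It remains to absorb the factor $I_\infty$. Denote its generators by $t_1,t_2,\dots$.

**Lemma 5.3.** *Given $n$, $q$ and $0<\epsilon<1$, there is an automorphism $\alpha$ of $A_X*I_\infty$ such that $\|\alpha(x_j)-x_j\|<4\epsilon$ for $j\le n$ and $\operatorname{dist}(\alpha(t_i),A_X)<5\epsilon$ for $i\le q$.*

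*Proof.* We construct functions $a_i$ on which a suitable field acts almost linearly, and then exchange them with the $t_i$.

*Step 1: constants.* Choose $\eta\in(0,1)$ so small that $T=1+\log(40/\epsilon\eta)$ satisfies $6q\eta T<\epsilon$. Put $\gamma=\epsilon/2T$. Choose an odd $\phi\in C^\infty(\mathbb R)$ with $0\le\phi'\le1$, equal to the identity on $[-1,1]$ and constant on $[1+\gamma,\infty)$. Then
$$|\phi|\le1+\gamma,\qquad|\phi'(s)(\phi(s)-s)|\le\gamma,\qquad|\phi(s)-s|\le\epsilon\ \text{ for }|s|\le1+\epsilon.$$
Let $L\ge1$ bound the Fréchet derivative of $a\mapsto\phi(a)$ on self-adjoint elements of norm at most $6/\eta$. Put $\zeta=\epsilon/10LT$.

By Lemma 5.1 there are $m\ge n$ and $w\colon X\to C^*(D_m)$ such that
$$\|w\|_{cb}\le1-3q\eta,\qquad\|w-x\|_n\le5q\eta,$$
and the first $2m$ coordinates of $w$ are polynomials. To obtain $w$, multiply $r$ by $1-4q\eta$ and add a finite-rank map of small cb-norm.

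*Step 2: the functions $a_i$.* Choose an Auerbach basis of a $q$-dimensional subspace of $(\bigcup_l X_l)/X_m$. It gives $v_1,\dots,v_q$ in some $X_l$ and $f_1,\dots,f_q\in X^*$ with
$$\|v_i\|\le2,\qquad\|f_i\|=1,\qquad f_i|_{X_m}=0,\qquad f_i(v_j)=\delta_{ij}.$$

Let $U^0$ be a field in the first $2m$ variables that equals $w-x$ on $D_m$, and let $\theta^0$ be its flow. Choose self-adjoint $\rho_i\in\mathcal S$ in these variables, bounded everywhere by $3$, with $\|\rho_i-\operatorname{Re}w(v_i)\|_{D_m}<\eta\zeta$. Choose $S$ with $3e^{-S}<\eta\zeta$, and define
$$\beta_i=\int_0^S e^{-s}\rho_i\circ\theta^0_{-s}\,ds,\qquad a_i(u)=\frac{\operatorname{Re}u(v_i)-\beta_i(u)}{\eta}.$$
Integration by parts gives $U^0\beta_i+\beta_i=\rho_i-e^{-S}\rho_i\circ\theta^0_{-S}$. Hence
$$\|U^0\beta_i+\beta_i-\operatorname{Re}w(v_i)\|_{D_m}<2\eta\zeta.\tag{5.3}$$

The functions $\phi(a_i)$ depend on the first $2l$ coordinates and are Lipschitz on balls. By Lemma 5.2 we can choose $D=D_{m'}$, with $m'\ge l$, and an isomorphism
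$$\Theta\colon A_X*I_\infty\to C^*(D)*I_\infty$$
that moves $x_j$ $(j\le n)$ and $\phi(a_i)$ $(i\le q)$ by less than $\epsilon$. Taking $m'$ large, we also have $\|u(v_i)\|\le3$ on $D$, so $\|a_i\|_D\le6/\eta$.

*Step 3: the fields.* Regard $D$ as a domain over $\mathbb C$ or over $I_q$. Let $b_1,\dots,b_q$ be self-adjoint functions of norm at most $2$ on $D$. Consider the tuple
$$W(u)=\Big(w(u)+\eta\sum_i f_i(\cdot)\,b_i\Big)\Big|_{X_{m'}}-u.$$
The map in parentheses has cb-norm at most $1-q\eta$. So $W$ satisfies (3.2), with $\lambda_i=1$, for the inequalities defining $D$. The first $2m$ coordinates of $W$ equal $U^0$ on $D$. By (5.3), $\|Wa_i+a_i-b_i\|_D<2\zeta$.

Approximating $W$ uniformly on $D$, we obtain a field $V$, inward on $D$, with
$$\|Vx_j\|_D<6q\eta\quad(j\le n),\qquad\|Va_i+a_i-b_i\|_D<3\zeta\quad(i\le q).\tag{5.4}$$
If $\|g\|_D\le7/\eta$, then integration along the flow $\theta$ of $V$ gives
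$$\|g\circ\theta_{T-1}\|_D\le\epsilon/5+\|Vg+g\|_D.\tag{5.5}$$

*Step 4: two applications of Theorem 3.3.* First work over $\mathbb C$, with $b_i=\phi(a_i)$. Put
$$N=D\cap\{\|a_i\|\le1+\epsilon,\ i\le q\}.$$
We have $\|Va_i+a_i\|_D\le1+\gamma+3\zeta\le1+4\epsilon/5$. By (3.2) and (5.5), the triple $(D,N,TV)$ is admissible. Since $\phi(a_i)-a_i$ commutes with $a_i$, (5.4) gives
$$T\|V\phi(a_i)\|_D\le T(\gamma+3L\zeta)<\epsilon,\qquad T\|Vx_j\|_D<\epsilon.$$
So there is an isomorphism $\Phi_1\colon C^*(N)\to C^*(D)$ that moves $x_j$ and $\phi(a_i)$ by less than $\epsilon$.

Next work over $I_q$, with $b_i=t_i$. The algebra of $D$ is now $C^*(D)*I_q$. Put
$$R=N\cap\{\|a_i-t_i\|\le2\epsilon,\ i\le q\}.$$
Here $Vt_i=0$, so $\|V(a_i-t_i)+(a_i-t_i)\|_D<3\zeta$ and $\|Va_i+a_i\|_D<1+\epsilon$. Thus $V$ is inward on $R$. By (5.5), after time $T-1$ we have $\|a_i-t_i\|\le\epsilon/2$, so $(D,R,TV)$ is admissible. We obtain an isomorphism $\Phi_2\colon C^*(R)\to C^*(D)*I_q$ that fixes the $t_i$ and moves the $x_j$ by less than $\epsilon$.

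*Step 5: the exchange.* The algebra $C^*(R)$ is also the algebra of a domain over $C^*(N)$ in the variables $t_1,\dots,t_q$. That domain is given by the affine inequalities $\|t_i\|\le1$ and $\|a_i-t_i\|\le2\epsilon$. They have the strict solution $t_i=a_i/(1+3\epsilon/2)$. By Corollary 3.4(a), $C^*(R)\cong C^*(N)*I_q$ over $C^*(N)$. Moreover, $\|t_i-\phi(a_i)\|\le3\epsilon$ in $C^*(R)$.

Write $I_\infty=I_q*I'$, where $I'\cong I_\infty$. Let $\alpha$ be the composition
$$A_X*I_q*I'\xrightarrow{\ \Theta\ }C^*(D)*I_q*I'\xrightarrow{\Phi_2^{-1}}C^*(R)*I'\cong C^*(N)*I_\infty\xrightarrow{\ \Phi_1\ }C^*(D)*I_\infty\xrightarrow{\Theta^{-1}}A_X*I_\infty.$$
The first arrow applies $\Theta$ to $A_X*I'$ and fixes $I_q$. Each of the four arrows moves $x_j$ by less than $\epsilon$, and the middle isomorphism fixes it. The first two arrows fix $t_i$, which is then within $3\epsilon$ of $\phi(a_i)$. The last two move $\phi(a_i)$ by less than $\epsilon$ each, and $\phi(a_i)\in A_X$. ∎

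**Theorem 5.4.** *For a separable operator space $X\ne0$, the following are equivalent:*

(i) *$X$ has the lifting property;*

(ii) *$C^*\langle X\rangle$ is isomorphic to some $F_d$;*

(iii) *$C^*\langle X\rangle\cong F_{\dim X}\cong I_{2\dim X}$.*

*Proof.* Clearly (iii) implies (ii), and (ii) implies (i) by projectivity. Assume (i). The finite-dimensional case is Corollary 3.5.

In the infinite-dimensional case, Lemma 5.3 verifies the hypothesis of Lemma 2.3 for $A_X\subset A_X*I_\infty$ on the generators. By polynomial approximation it then holds for all finite sets. Lemmas 2.3 and 5.2 and Corollary 3.4 now give
$$A_X\cong A_X*I_\infty\cong C^*(D_m)*I_\infty\cong I_{2m}*I_\infty\cong I_\infty.\qquad∎$$

**Corollary 5.5.** *Let $X,Y$ be separable operator spaces, and suppose that $X$ has the lifting property. Then $C^*\langle X\rangle\cong C^*\langle Y\rangle$ if and only if $Y$ has the lifting property and $\dim Y=\dim X$.*

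*Proof.* Projectivity and the dimension of the character space are isomorphism invariants. Apply Theorem 5.4. ∎

## 6. The case of normed spaces

For a normed space $E$, one puts $C^*\langle E\rangle=C^*\langle\operatorname{MAX}(E)\rangle$. Complete contractions on $\operatorname{MAX}(E)$ are just contractions on $E$. We use two lifting results.

By Ando's theorem [2], in the form recalled in [16, §2], every contraction from a separable Banach space with the metric approximation property into a quotient $C^*$-algebra has a contractive lifting.

In the opposite direction, a recent preprint of Zhao, Dong and Tao [19, Corollary 2.8] constructs a separable $C^*$-subalgebra of the Calkin algebra whose inclusion has no bounded linear lifting to $B(H)$. Only part (c) below depends on that preprint.

**Corollary 6.1.** *Let $E\neq0$ be a separable normed space.*

(a) *$C^*\langle E\rangle\cong F_{\dim E}$ if and only if every contraction from $E$ into a quotient $C^*$-algebra has a contractive lifting.*

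(b) *This holds whenever the completion of $E$ has the metric approximation property. In particular, all $n$-dimensional normed spaces give $F_n$, and the spaces $c_0$, $C[0,1]$, $\ell_p$ and $L_p[0,1]$ with $1\le p<\infty$ all give $F_\infty$.*

(c) *It fails for some separable infinite-dimensional Banach space.*

*Proof.* Part (a) is Theorem 5.4, and (b) follows from Ando's theorem. For (c), let $E$ be the algebra of [19], regarded as a Banach space. ∎

Part (c) uses only the easy implication of (a), so the negative example is due to [19]. Passing to abelianizations in (b) recovers, for these spaces, the fact that the weak$^*$ dual ball is a cube.

## 7. Conclusion

Theorem 4.2 holds for every operator space, and Theorem 5.4 determines exactly when a separable one gives a free algebra on a set of contractions. The methods do not classify the remaining algebras, since Section 3 needs the exactness property (3.1) and Section 5 needs the maps of Lemma 5.1. What is left of Pestov's problem in the separable case is the following.

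**Problem 7.1.** Decide when $C^*\langle X\rangle\cong C^*\langle Y\rangle$ for separable operator spaces $X,Y$ that both fail the lifting property. In particular, is $C^*\langle X\rangle\cong C^*\langle X\rangle*F_\infty$ for every separable infinite-dimensional $X$?
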